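\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\WF}{\mathcal{WF}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\HF}{\mathrm{HF}}
\newcommand{\T}{\mathcal T}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\sk}{\mathrm{sk}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title[Generation of non-exact Lagrangian submanifolds]{The cocore planes of a Weinstein manifold generate non-exact Lagrangian submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D37; Secondary 53D40, 53D12.}
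\keywords{Weinstein manifold, wrapped Fukaya category, generation, monotone Lagrangian submanifold}

\begin{abstract}
We prove that the Lagrangian cocore planes of a Weinstein manifold generate, without taking direct summands, a wrapped Fukaya category whose objects need not be exact. The objects are closed or cylindrical at infinity, and include the weakly exact Lagrangian submanifolds, the tautologically unobstructed ones, and the monotone ones with $\mu^0=0$. The monotone case answers a question of Chantraine, Dimitroglou Rizell, Ghiggini and Golovko. The theorem extends to mostly Legendrian stops, and so to Weinstein sectors. The proof combines a Hamiltonian displacement in the complement of the cocore planes of a Lefschetz fibration with a count of small triangles. We work in the localisation setup.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

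The \emph{wrapped Fukaya category} of a Liouville manifold was constructed by M.~Abouzaid and P.~Seidel \cite{AS}, with exact Lagrangian submanifolds as objects. B.~Chantraine, G.~Dimitroglou Rizell, P.~Ghiggini and R.~Golovko \cite{CDGG} and, independently, S.~Ganatra, J.~Pardon and V.~Shende \cite{GPS2} proved that for a Weinstein manifold it is generated by the Lagrangian cocore planes. A.~Ritter and I.~Smith \cite{RS} extended the category to monotone Lagrangian submanifolds. Those with $\mu^0=0$ are split-generated by the cocore planes \cite[Corollary 1.5]{CDGG}, and \cite[Remark 1.6]{CDGG} asks whether they are generated by them. The difficulty is that the Liouville flow does not move a non-exact Lagrangian submanifold by a Hamiltonian isotopy. Such a submanifold can be a nonzero object even if it misses the skeleton, as do the non-exact circles parallel to the zero section of $T^*S^1$ and the torus in $T^*S^2$ of \cite{AF}.

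In this article we prove generation assuming neither exactness nor monotonicity. A \emph{brane} will be a Lagrangian submanifold, closed or cylindrical at infinity, together with an almost complex structure for which it bounds only discs of Maslov index at least two and has $\mu^0=0$. It may carry a local system of any finite rank; see Definition \ref{dfn:brane}. Branes are the objects of a wrapped Fukaya category $\WF_\K(W)$ over the Novikov field $\K$. Our main result is as follows.

\begin{thm}\label{main}
Let $W$ be a Weinstein manifold of finite type. Every brane in $W$ is quasi-isomorphic, in $\operatorname{Tw}\WF_\K(W)$, to a finite twisted complex of Lagrangian cocore planes.
\end{thm}

There is also a relative version. The terminology is recalled in Section \ref{ss:liouville}.

\begin{thm}\label{main-stops}
Let $W$ be a Weinstein manifold of finite type and let $\sigma\subset\partial_\infty W$ be a mostly Legendrian stop. Then $\WF_\K(W,\sigma)$ is generated by the cocore planes of $W$ and the linking discs of $\sigma$.
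\end{thm}

Weinstein sectors correspond to the case in which $\sigma$ is the skeleton of a Weinstein hypersurface \cite[Section 1.1]{GPS2}. Restricting to monotone objects we obtain the answer to the question above.

\begin{cor}\label{cor:monotone}
The cocore planes of a Weinstein manifold generate all monotone Lagrangian submanifolds with $\mu^0=0$, whether closed or cylindrical at infinity.
\end{cor}

\begin{rem}
Lagrangian submanifolds are always oriented and, unless the characteristic is two, spin. The theorems also apply to all weakly exact and all tautologically unobstructed Lagrangian submanifolds and, when $\dim W=4$, to all those with vanishing Maslov class; see Example \ref{ex:branes}. Those for which $\mu^0$ is a nonzero scalar are zero objects by Proposition \ref{prop:curved}. We do not treat Lagrangian submanifolds whose Floer theory needs bounding cochains or virtual perturbations. The condition on the Maslov indices is used only to set up the Floer theory.
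\end{rem}

For exact Lagrangian submanifolds, Theorems \ref{main} and \ref{main-stops} are \cite[Theorem 1.1]{CDGG} and \cite[Theorem 1.13]{GPS2}, and we use those results. An extension to exact immersions is due to W.~Jeong, D.~Karabas and S.~Lee \cite{JKL}. Generation by Lefschetz thimbles goes back to Seidel \cite{SeBook}; see \cite[Proposition 3.6]{ASm} and \cite{GPS2} for versions in exact wrapped categories. Outside the exact setting, the closest work is that of P.~Biran and O.~Cornea \cite{BC}, who decompose monotone Lagrangian cobordisms in a Lefschetz fibration in terms of their ends and the thimbles. For closed monotone Lagrangian submanifolds this suggests another route to Corollary \ref{cor:monotone}, but it does not cover general Legendrian ends, stops, or non-monotone objects.

Our proof also goes through Lefschetz fibrations. It gives the following statement, in which the fibre need not be Weinstein and the number of cones does not depend on the brane.

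\begin{thm}\label{main-lefschetz}
Let $W$ be the total space of a Lefschetz fibration with Liouville fibre and $m$ vanishing cycles, and let $\mathfrak c\subset\partial_\infty W$ be the skeleton of a fibre. There are exact Lagrangian planes $P_1,\dots,P_m$ such that every object of $\WF_\K(W,\mathfrak c)$ is an iterated extension of $E_1\otimes P_1,\dots,E_m\otimes P_m$ for some finite dimensional complexes $E_j$.
\end{thm}

\subsection{Comparison of setups}
We use the localisation setup of \cite{GPS1,GPS2}, which accommodates stops, whereas \cite{AS,RS} use linear Hamiltonians. All our computations concern unperturbed Floer complexes of finitely many transverse branes. The only property of the wrapped category that we need is that it receives a functor from the unperturbed directed category which inverts the continuation elements. The proofs therefore apply to any model with this property. In the linear setup the unperturbed complexes appear as the summands of slope zero, as in \cite[Section 6.2]{CDGG}; we do not go further into the comparison.

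\subsection{Strategy of the proof of Theorem \ref{main}}
By the theorem of E.~Giroux and J.~Pardon \cite{GP}, $W$ is obtained from a product $F\times\C$ by attaching handles along vanishing cycles. The complement of the cocore planes of these handles is all of $F\times\C$. There compact sets can be displaced by a Hamiltonian isotopy, a fact exploited in \cite{BCi}, and this takes the place of the Liouville flow.

Given a brane $L$, we cone off the planes $P_1,\dots,P_m$ one after the other and obtain a twisted complex $M$, which we must show to be zero. For a test brane $N$ with suitable end, the displacement lets us confine all intersections among $N$, $L$ and the $P_j$ to one Darboux box for each handle. In the boxes we squeeze the branes into a grid. The generators of $\CF(N,M)$ then cancel in pairs through triangles of very small area, while the areas of all other polygons are bounded below. A formal argument with continuation elements gives $M=0$, and the planes $P_j$, being exact, are generated by the cocore planes. Cancellation at low energy is the method of Seidel's exact sequence \cite{SeLES}, and the nested position of the planes $P_j$ is inspired by the wrapping of the cocore planes in \cite[Section 9]{CDGG}.

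Section \ref{sec:setup} describes the geometry of Lefschetz fibrations and Section \ref{sec:floer} the Floer theory. The cancellation is proved in Section \ref{sec:cancel}, and Theorems \ref{main} and \ref{main-lefschetz} in Section \ref{sec:generation}. In Section \ref{sec:stops} we prove a non-exact version of the wrapping exact triangle of \cite{GPS2} and deduce Theorem \ref{main-stops}. Section \ref{sec:curved} deals with $\mu^0\neq0$.

\section{Geometric setup}\label{sec:setup}

\subsection{Liouville manifolds and stops}\label{ss:liouville}
Let $(W,\theta)$ be a Liouville manifold of finite type and dimension $2n$, with symplectic form $\omega=d\theta$, Liouville flow $\phi^t$ and skeleton $W^\sk$. The orbit space of $\phi^t$ on $W\setminus W^\sk$ is the contact manifold $\partial_\infty W$. Our sign convention is $\iota_{X_H}\omega=-dH$. Contact isotopies of $\partial_\infty W$ correspond to Hamiltonians on $W\setminus W^\sk$ which are homogeneous of degree one; cutting these off near the skeleton gives \emph{cylindrical} Hamiltonian isotopies. Lagrangian submanifolds are properly embedded and tangent to the Liouville flow outside a compact set. The Legendrian submanifold $\partial_\infty L$, possibly empty, is the \emph{end} of $L$.

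A \emph{stop} is a closed subset $\sigma\subset\partial_\infty W$. It is \emph{mostly Legendrian} if it is a Legendrian submanifold away from a closed subset contained in the smooth image of a manifold of dimension less than $n-1$ \cite[Definition 1.7]{GPS2}. A generic Legendrian isotopy meets such a stop at finitely many times, each time transversely and at one point of the Legendrian locus. At each point of that locus there is a \emph{linking disc}, a small exact Lagrangian plane whose end links $\sigma$. When $W$ is Weinstein we make the usual generic assumption that the cocore planes are properly embedded and have ends disjoint from $\sigma$.

\begin{thm}[{\cite[Theorem 1.1]{CDGG}, \cite[Theorem 1.13]{GPS2}}]\label{thm:exact}
If $W$ is Weinstein and $\sigma$ is mostly Legendrian, then the wrapped Fukaya category $\WF^{\mathrm{ex}}(W,\sigma)$ of exact Lagrangian submanifolds is generated by the cocore planes and the linking discs.
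\end{thm}

\subsection{Lefschetz fibrations}\label{ss:lefschetz}
Let $(F,\theta_F)$ be a Liouville manifold of dimension $2n-2$ and let $V_1,\dots,V_m\subset F$ be exact parametrised Lagrangian spheres. On $\C$ we write $\zeta=x+iy=\sqrt{2\rho}\,e^{i\vartheta}$, and we give $S=F\times\C$ the Liouville form $\theta_F+\rho\,d\vartheta$. The hypersurface $\{\rho=1\}=F\times S^1$ is identified with the open subset $\{\zeta\ne0\}$ of $\partial_\infty S$. Its Reeb flow is the rotation $\mathcal R^\tau$ of $\zeta$, which commutes with $\phi^t$. We set
\[
Y_k=F\times\{|\vartheta-k|<0.1\}\subset F\times S^1,\qquad k=1,\dots,6 .
\]
After shrinking the $V_j$ by the Liouville flow of $F$, we lift them to Legendrian spheres $\Lambda_j\subset Y_1$ with $\vartheta(\Lambda_1)<\dots<\vartheta(\Lambda_m)$.

Our model of a handle is
\[
H=\{(u,v)\in\R^n\times\R^n:\ |u||v|^2<\epsilon_0\},\qquad \theta=2u\cdot dv+v\cdot du .
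\]
Here $\omega=du\wedge dv$ and $\phi^t(u,v)=(e^{2t}u,e^{-t}v)$. The complement of the cocore plane $\{v=0\}$ is the symplectisation of $\{|v|=1,\ |u|<\epsilon_0\}$, whose Reeb flow is $(u,v)\mapsto(u+\tau v,v)$. We identify this hypersurface with a neighbourhood $U_j\subset Y_1$ of $\Lambda_j$ by a strict contactomorphism taking $\{u=0\}$ to $\Lambda_j$. For $\epsilon_0$ small we have $\vartheta(\overline U_1)<\dots<\vartheta(\overline U_m)$ and, since $\Lambda_j$ embeds in $F$, each Reeb orbit meets $U_j$ in a connected set.

The \emph{total space} is $W=S\cup H_1\cup\dots\cup H_m$, where the copy $H_j$ of $H$ is glued to $S$ along the symplectisation of $U_j$. It is the completion of the result of attaching Weinstein handles along the $\Lambda_j$. If $D_j\subset H_j$ is the cocore plane, then
\[
W\setminus(D_1\cup\dots\cup D_m)=S,\qquad \rho=|v|^{-1}\ \text{ on }H_j\setminus D_j .
\]
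The skeleton of $W$ consists of $F^\sk\times\{0\}$ and the planes $\{u=0\}\subset H_j$. The sets $Y_2,\dots,Y_6$ and $\mathfrak c=F^\sk\times\{\vartheta=0\}$ are subsets of $\partial_\infty W$.

\begin{thm}[{\cite[Theorem 1.10]{GP}, \cite[Proposition 11.8]{CE}}]\label{thm:GP}
Every Weinstein manifold of finite type is identified with such a total space, with $F$ Weinstein, by an exact symplectomorphism which preserves the Liouville forms outside a compact set.
\end{thm}

The next lemma expresses the fact that $\partial_\infty W$ is an open book with page $F$.

\begin{lemma}\label{lem:ends}
Let $2\le k\le6$. Every compact set $A\subset\partial_\infty W\setminus\mathfrak c$ can be moved into $Y_k$ by a contact isotopy during which it remains disjoint from $\mathfrak c$.
\end{lemma}

\begin{proof}
The closed hypersurface $\Sigma=\{y=0\}\subset\partial_\infty S$ is disjoint from the $\overline U_j$, and so lies in $\partial_\infty W$. Let $g\ge0$ be homogeneous of degree $1/2$, positive over $\Sigma$ and supported near it. The flow of $yg$ preserves $\{y=0\}$, where it fixes the $F$-coordinate and satisfies $\dot x=-g$. Thus it preserves $\mathfrak c$ and brings every other point of $\Sigma$ into $\{x<0\}$ in finite time. By compactness we can assume that $A$ is disjoint from the closed page $\{y=0,\ x\ge0\}$.

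Over the complement of this page define a positive homogeneous function $\tilde\rho$. It equals $\rho$ outside the handles, and on $H_j\setminus\{u=0\}$ it is a smoothing of
\[
\min\bigl(|v|^{-1},(2|u|/\epsilon_0)^{1/2}\bigr)
\]
which is a nondecreasing function of $|u|$ and a nonincreasing function of $|v|$. Along its flow, Euler's identity gives
\[
\tfrac{d}{dt}(u\cdot v)=|u|\,\partial_{|u|}\tilde\rho-|v|\,\partial_{|v|}\tilde\rho\ \ge\ \tilde\rho/2 .
\]
The level sets of $\tilde\rho$ in $H_j$ are bounded, so every orbit leaves $H_j$ in finite time. Outside the handles the flow is $\mathcal R^\tau$, and so an orbit leaving $H_j$ can only enter the handles $H_i$ with $i>j$. Hence every orbit reaches $F\times(2\pi-0.1,2\pi)$. We multiply $\tilde\rho$ by a cut-off function of $\vartheta$ which stops the flow inside this region. After a finite time the whole of $A$ lies there, and we rotate it back into $Y_k$. Finally we cut off the Hamiltonians away from the compact trace of $A$.
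\end{proof}

\subsection{The planes $P_j$}
A \emph{box} is a subset of $W$ with coordinates in which it is $\{|u|\le1,\ |v|\le1\}$ and $\omega$ is a positive constant multiple of $du\wedge dv$. Subsets of a box are described in these coordinates. We fix $\eta=1/20$.

\begin{lemma}\label{lem:planes}
There are exact Lagrangian planes $P_1,\dots,P_m$ with ends in $Y_3$ and boxes $B_j\subset H_j$, whose coordinates are multiples of those of $H_j$, such that:
\begin{enumerate}
\item apart from the centre of $B_j$, the plane $P_j$ lies in the region $0.9<\vartheta<3.1$ of $S$;
\item the planes meet one another, and meet $W^\sk$, only in the interiors of the boxes;
\item $P_j\cap B_j=\{u=v\}$ and $P_i\cap B_j=\emptyset$ for $i>j$, while $P_1,\dots,P_{j-1}$ meet $B_j$ in pairwise disjoint subsets of $\{0<|v|<\eta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $(q,\rho,\tau)\mapsto\phi^{\log\rho}\mathcal R^\tau(q)$ embeds $\Lambda_j\times(0,\infty)\times[0,2]$ in $S$ and pulls $\theta$ back to $\rho\,d\tau$. So any curve in the $(\rho,\tau)$-plane sweeps out a Lagrangian submanifold. For $\tau<\epsilon_0$ the sphere over $(\rho,\tau)$ is $\{(\rho^2\tau e,\rho^{-1}e):|e|=1\}\subset H_j$. In particular the curve $\tau=\rho^{-3}$ sweeps out the punctured diagonal $\{u=v\}$.

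Choose large numbers $\rho_j$ with $\rho_j>3\rho_{j+1}/\eta$. Let $\gamma_j$ be a smooth embedded curve made of three parts. The lower branch is $\{\tau=\rho^{-3},\ \rho\ge2\rho_j\}$, the upper branch is $\{\tau=2,\ \rho\ge2\rho_j\}$, and the middle part joins them inside $\{\rho_j\le\rho\le2\rho_j,\ 0<\tau\le2\}$. Let $P_j$ be the union of the submanifold swept out by $\gamma_j$ and the origin of $H_j$. It is a Lagrangian plane with end $\mathcal R^2\Lambda_j\subset Y_3$, and it satisfies (1). Let $B_j\subset H_j$ be given by $|u|,|v|\le b_j=1/(3\rho_j)$.

On $B_j\setminus D_j$ we have $\rho\ge3\rho_j$, so $P_j$ meets $B_j$ in the diagonal. If $i>j$, then $P_i$ misses $H_j$ by the ordering of the angles. If $i<j$, only the middle part of $P_i$ can meet $H_j$, and there $0<|v|\le1/\rho_i<\eta b_j$. Since $\mathcal R^\tau\Lambda_j$ misses $\Lambda_j$ for $0<\tau\le2$, this also proves the assertion about $W^\sk$.

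Finally, let $i<j$. As $\rho\ge\rho_i$ on $P_i\cap S$, the plane $P_i$ misses the middle part of $P_j$. It misses the upper branch because $\vartheta(\Lambda_i)+\tau<\vartheta(\Lambda_j)+2$. Therefore $P_i\cap P_j$ lies on the diagonal of $H_j$ at $|v|<\eta b_j$, hence in the interior of $B_j$ and in no other box.
\end{proof}

\section{Floer cohomology for non-exact Lagrangian submanifolds}\label{sec:floer}

\subsection{Branes}
Fix a ground field. Let $\K$ be its Novikov field, with variable $T$ and real exponents, and let $\K_0$ be the subring of series with nonnegative exponents. We write $O(T^a)$ for a matrix with entries in $T^a\K_0$. Complexes are $\Z/2$-graded. Almost complex structures are compatible with $\omega$ and cylindrical at infinity.

\begin{dfn}\label{dfn:brane}
A \emph{Fano pair} $(L,J_L)$ is a Lagrangian submanifold with an almost complex structure such that every nonconstant $J_L$-holomorphic disc with boundary on $L$ has Maslov index at least two. A \emph{brane} is a Fano pair whose discs of Maslov index two are regular, equipped with a local system $E_L$ of free $\K_0$-modules of finite positive rank, such that
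\[
\mu^0(L):=\sum_D\pm T^{\omega(D)}\operatorname{hol}_{E_L}(\partial D)=0 .
\]
The sum is over the discs of Maslov index two through a generic point of any component of $L$.
\end{dfn}

\begin{ex}\label{ex:branes}
If $L$ bounds no nonconstant $J_L$-holomorphic disc it is a brane; this is the tautologically unobstructed case, which includes the exact and weakly exact ones. By \cite{La} the class of a holomorphic disc is a sum of classes of simple ones. It follows that a monotone $L$ with $\mu^0=0$ is a brane for generic $J_L$. If $n=2$, simple discs of Maslov index at most zero have negative expected dimension, so $(L,J_L)$ is a Fano pair for every $L$ and generic $J_L$. If moreover the Maslov class vanishes, there are no discs.
\end{ex}

A \emph{tuple} is a finite sequence of pairwise transverse branes with disjoint ends and no triple points. \emph{Floer data} for a tuple are consistent regular choices of domain dependent almost complex structures for its subsequences, equal to $J_L$ along the boundary arcs labelled by $L$. There are no Hamiltonian terms. Data given on subtuples can be extended by the usual induction, provided they agree on overlaps. We set
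\[
\CF(L,L')=\bigoplus_{x\in L\cap L'}\operatorname{Hom}(E_{L,x},E_{L',x})\otimes_{\K_0}\K .
\]
The operations $\mu^d$ count rigid holomorphic polygons, with boundary labels in counterclockwise order, weighted by $T^{\mathrm{area}}$ and by parallel transport.

\subsection{Continuation elements and the wrapped Fukaya category}
An \emph{isotopy} of branes is a family of Fano pairs $(L^t,J^t)$, where $L^t$ is a cylindrical Lagrangian isotopy generated by exact one-forms, along which the remaining data are transported. The examples we need are images under cylindrical Hamiltonian isotopies, with $J_L$ pushed forward, and isotopies of exact Lagrangian submanifolds. An isotopy is \emph{positive} if its contact Hamiltonian is positive along the ends, and \emph{fixed at infinity} if the ends do not move.

A positive isotopy has a \emph{continuation element} $c\in\HF(L^1,L^0)$ with the following property.
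\begin{itemize}
\item[(C)] If the end of a brane $K$ is disjoint from the ends of all the $L^t$, then composition with $c$ gives isomorphisms $\HF(L^0,K)\to\HF(L^1,K)$ and $\HF(K,L^1)\to\HF(K,L^0)$.
\end{itemize}

The operations and the continuation elements are constructed as in \cite[Section 3]{GPS1}. Exactness of the Lagrangian submanifolds serves there to bound the energy and to exclude disc bubbles. For us the Novikov weights replace the first use, since compactness holds below each energy level. For the second, we impose $J_L$ along the boundary, or $J^t$ when the boundary condition moves. A disc bubble then lowers the index of the main component by at least two. Hence it cannot occur in a moduli space of dimension at most one, except on a constant strip, where it contributes $\mu^0=0$ to $\mu^1\circ\mu^1$. This is the standard argument from monotone Floer theory; see \cite[Section 2]{Sh} and \cite{RS}. There are no sphere bubbles because $\omega$ is exact.

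As in \cite[Section 2]{GPS2}, let $\mathcal O$ be the strictly unital directed $A_\infty$-category whose chains are the tuples, with their Floer data, of branes whose ends avoid $\sigma$. We define $\WF_\K(W,\sigma)$ as the localisation of $\mathcal O$ at the continuation elements of the positive isotopies avoiding $\sigma$. An isotopy can be replaced by a nearby zigzag of positive ones, so branes which are isotopic in the complement of $\sigma$ are isomorphic. Rescaling the generators by $T$ to the power of their action gives a functor $\WF^{\mathrm{ex}}(W,\sigma)\to\WF_\K(W,\sigma)$. Consequently the decompositions of Theorem \ref{thm:exact} remain valid in $\WF_\K(W,\sigma)$.

\subsection{Twisted complexes}
A \emph{twisted complex on a tuple} $(K_0,\dots,K_r)$ has the form $M=\bigoplus E_i\otimes K_i$, where the $E_i$ are finite dimensional complexes and the other components of the differential increase the index $i$. If $N$ is placed in front of the tuple, we write $\CF(N,M)$ for the morphism complex in $\operatorname{Tw}\mathcal O$. By (C), the dimension of $\HF(N,M)$ is unchanged by isotopies of $N$ whose ends avoid those of the $K_i$. For a brane $P$ in front of the tuple we use the twist
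\[
\T_PM=\Cone\bigl(\CF(P,M)\otimes P\xrightarrow{\ \mathrm{ev}\ }M\bigr)
\]
of \cite[Section 5]{SeBook}.

\begin{lemma}\label{lem:invariance}
For fixed $M$, the dimension of $\HF(N,\T_{P_m}\cdots\T_{P_1}M)$ does not depend on the extension of the Floer data, and is unchanged by isotopies of $N,P_m,\dots,P_1$ which are fixed at infinity. If $M$ is a brane, it is also unchanged by such isotopies of $M$.
\end{lemma}

\begin{proof}
Given two configurations, choose for each varying brane $K$ a generic small positive push-off $K^+$. It is reached from both versions of $K$ by positive isotopies which move the end very little. So it suffices to compare one configuration with the pushed-off one. Extend their Floer data to the tuple $(N^+,N,P_m^+,P_m,\dots)$.

Call a closed morphism an equivalence if it induces isomorphisms on $\HF(K,-)$ and $\HF(K^+,-)$ for all pairs $K^+,K$ preceding the branes that it involves. By (C), cocycles representing the continuation elements are equivalences. Twisting along an earlier brane preserves equivalences. The continuation element $P^+\to P$ yields equivalences
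\[
\T_PM'\longleftarrow\Cone\bigl(\CF(P,M')\otimes P^+\to M'\bigr)\longrightarrow\T_{P^+}M'
\]
for any twisted complex $M'$ on later branes. We can therefore replace the branes by their push-offs one at a time, ending with $N$.
\end{proof}

The following lemma reduces vanishing in the wrapped category to finitely many unwrapped computations.

\begin{lemma}\label{lem:vanishing}
Let $M$ be a twisted complex on $(K_0,\dots,K_r)$. Let $K_i^t$, $t\in[0,1]$, be positive isotopies starting at $K_i$ and avoiding $\sigma$, whose ends are pairwise disjoint for each $t$. If $\HF(K_i^1,M)=0$ for all $i$, then $M$ is zero in $\operatorname{Tw}\WF_\K(W,\sigma)$.
\end{lemma}

\begin{proof}
Divide $[0,1]$ into intervals so short that, over each of them, the traces of the ends of the $K_i^t$ are pairwise disjoint. After a perturbation, the branes at the division times form a tuple, ordered by decreasing $t$ and then by $i$. Let $K_i^+$ be the branes at the end of the first interval and let $c_i\colon K_i^+\to K_i$ represent the continuation elements.

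We claim that there are a twisted complex $M^+$ on $(K_0^+,\dots,K_r^+)$ and a closed morphism $M^+\to M$ whose cone is an iterated extension of the $E_i\otimes\Cone(c_i)$. Write $M=\Cone(E_0\otimes K_0[-1]\to M')$. By induction on $r$ there is such a morphism $g\colon M'^+\to M'$. By (C) we have $\HF(K_0^+,\Cone(g))=0$, and so the composition
\[
E_0\otimes K_0^+[-1]\to E_0\otimes K_0[-1]\to M'
\]
lifts through $g$ up to homotopy. The cone of the lift is the required $M^+$.

Repeating this over the other intervals, we obtain a twisted complex $M^1$ on $(K_0^1,\dots,K_r^1)$ and a closed morphism $M^1\to M$ in $\operatorname{Tw}\mathcal O$ which becomes invertible in the localisation. It is null-homotopic because $\HF(M^1,M)=0$.
\end{proof}

\subsection{Polygons of small area}
Bounds on almost complex structures will be $C^0$ bounds for a fixed metric. Floer data can be chosen uniformly bounded over any compact set on which the $J_L$ are, because metric balls in the space of compatible complex structures are contractible.

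\begin{lemma}\label{lem:monotonicity}
Let $\Sigma$ be a compact set with a neighbourhood $U$ in which the branes of a tuple are pairwise disjoint. Then every polygon meeting $\Sigma$ has area at least $\hbar$, where $\hbar>0$ depends only on $\Sigma$, $U$, the parts of the branes in $U$, and a bound on the Floer data over $U$.
\end{lemma}

\begin{proof}
The corners lie outside $U$, so the polygon leaves a ball of fixed radius about a point of $\Sigma$, and the monotonicity lemma \cite{Si} applies. Its proof uses only the isoperimetric inequality and the bound of the energy density by a multiple of the pull-back of $\omega$. It is therefore valid for domain dependent almost complex structures.
\end{proof}

A triple of Lagrangian subspaces is \emph{standard} if it is isomorphic to $(\{u=0\},\{u=v\},\{v=0\})$ in $(\R^{2n},du\wedge dv)$. For $n=1$, generic translates of these three lines bound a triangle, with the sides in counterclockwise order.

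\begin{lemma}\label{lem:triangle}
Let $U'\subset\operatorname{int}U$ be concentric balls or boxes in a Darboux chart. Let $\Delta_0^s,\Delta_1^s,\Delta_2^s$, $s\ge0$, be isotopies of properly embedded Lagrangian discs in $U$, constant outside $U'$. Assume that any two of the discs meet in exactly one point, transversely and in $\operatorname{int}U'$. Assume also that for $s=0$ the three points coincide and the tangent spaces there form a standard triple. Then all triangles in $U$ with boundary on the discs have the same area $A(s)$, and $A(s)\to0$ as $s\to0$. Given a bound on the Floer data over $U\setminus U'$, their signed count is $\pm1$ for small $s$.
\end{lemma}

\begin{proof}
The statement on areas follows from Stokes's theorem, which also excludes nonconstant discs and strips in $U$. For small $s$, Lemma \ref{lem:monotonicity} keeps the triangles away from $\partial U$. The count is therefore unchanged if we decrease $s$ to zero and deform the almost complex structures in $U'$ so that they become standard at the common point. Then the only triangle is the constant one. Its linearised operator is the sum of $n$ copies of the operator for a convex triangle in $\C$, which is invertible.
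\end{proof}

\begin{lemma}\label{lem:matrix}
Let $d$ be a $2l\times2l$ matrix over $\K$ with $d^2=0$. Suppose that it has an $l\times l$ submatrix $Q+O(T^b)$, where $Q$ is invertible, $Q^{-1}=O(T^{-a})$ and $a<b$. Then $d$ is acyclic.
\end{lemma}

\begin{proof}
The submatrix is $Q(1+O(T^{b-a}))$, which is invertible. Thus $d$ has rank at least $l$.
\end{proof}

\section{A cancellation result}\label{sec:cancel}

\begin{dfn}\label{dfn:good}
Lagrangian submanifolds $N,P_m,\dots,P_1,P_0$ are in \emph{good position} if there are disjoint boxes $B_1,\dots,B_m$ such that:
\begin{enumerate}
\item the submanifolds are pairwise disjoint outside the interiors of the boxes;
\item $P_j\cap B_j=\{u=v\}$, and $P_i\cap B_j=\emptyset$ for $i>j$;
\item $P_0,\dots,P_{j-1}$ meet $B_j$ in pairwise disjoint subsets of $\{|v|<\eta\}$;
\item $N\cap B_j\subset\{|u|<\eta\}$.
\end{enumerate}
We call $P_0,\dots,P_{j-1}$ \emph{horizontal} in $B_j$.
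\end{dfn}

\begin{prop}\label{prop:cancel}
Let $N,P_m,\dots,P_0$ be branes in good position, where $P_1,\dots,P_m$ have local systems of rank one. After compactly supported Hamiltonian isotopies of the individual branes, and for suitable Floer data, the complex $\CF(N,\T_{P_m}\cdots\T_{P_1}P_0)$ is acyclic.
\end{prop}

\begin{proof}
\emph{Squeezing.} Let $g_0\colon\R^n\to\R^n$ be a smooth radial map with nondecreasing profile, equal to zero for $|u|\le1/4$ and to the identity for $|u|\ge1/2$, with $\|Dg_0\|\le3$. For $0<\delta\le1$ the map $g_\delta=\delta\operatorname{id}+(1-\delta)g_0$ is a diffeomorphism, and
\[
\Phi_\delta(g_\delta(u),v)=(u,Dg_\delta(u)^{\mathsf T}v)
\]
defines a Hamiltonian isotopy with $\Phi_1=\operatorname{id}$. It maps $\{|v|<\eta\}$ into $\{|v|<3\eta\}$. We cut it off, without affecting these trajectories, so that it is supported in $\frac12B_j$. By \emph{squeezing} we mean applying $\Phi_\delta$ to the horizontal branes in each box, and the analogous map with $u$ and $v$ exchanged to $N$. The diagonal is not moved. Since $3\eta<1/4$, after squeezing all intersections lie in the interiors of the boxes $\frac14B_j$.

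By a $C^0$-small Hamiltonian isotopy, make the horizontal branes transverse to $\{u=0\}$ and equal to discs $\{v=\mathrm{const}\}$ near it. Do the same for $N$ near $\{v=0\}$. Squeeze with a small $\delta$ and replace $B_j$ by $\frac14B_j$, with rescaled coordinates. The branes are still in good position. In each box $N$ is now a finite union of discs $\{u=u_a\}$, and the horizontal branes are finite unions of discs $\{v=v_b\}$. We can assume that $u_a\ne v_b$, so that there are no triple points.

We fix this configuration and squeeze a second time, letting $\delta$ tend to zero. A horizontal disc becomes the graph of $d(v_b\cdot g_\delta)$, which makes sense also for $\delta=0$, and similarly for the discs of $N$. Outside the $\frac12B_j$ the branes and their almost complex structures do not depend on $\delta$. We choose Floer data which are uniformly bounded on $B_j\setminus\frac12B_j$.

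\emph{Polygons of small area.} All corners lie in the $\frac14B_j$. By Lemma \ref{lem:monotonicity}, applied to the boundaries of the $\frac34B_j$, there is $\hbar>0$ independent of $\delta$ such that every polygon of area less than $\hbar$ is contained in a box $B_j$. Each boundary arc of such a polygon lies on one of the discs.

The labels of the polygon form a subsequence of $(N,P_j,P_{j-1},\dots,P_0)$. At most one of them is horizontal, since otherwise two horizontal labels would be consecutive, and those branes are disjoint in $B_j$. Any two of the discs meet in at most one point, so there are no nonconstant strips in $B_j$. Only the triangles on a disc of $N$, the diagonal and a horizontal disc remain. By Lemma \ref{lem:triangle}, for small $\delta$ each such choice of discs contributes $\pm T^A$ with $A<\hbar$.

\emph{Cancellation.} Expanding the twists identifies our complex with the bar complex
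\begin{equation}\label{eq:bar}
\bigoplus_{m\ge i_0>\dots>i_r=0}\CF(P_{i_{r-1}},P_{i_r})\otimes\dots\otimes\CF(P_{i_0},P_{i_1})\otimes\CF(N,P_{i_0})[r],
\end{equation}
whose differential applies the operations $\mu^d$ to consecutive factors. It is a sum of pieces indexed by words $x_r\cdots x_1x_0$ of intersection points. Let $B_j$ be the box containing $x_0\in N\cap P_{i_0}$. We say that the word is of type I if $j=i_0$, and of type II if $j>i_0$.

In a word of type I we have $r\ge1$. The point $x_1\in P_j\cap P_{i_1}$ also lies in $B_j$, because by Definition \ref{dfn:good} the brane $P_j$ meets those of smaller index only there. Thus $x_0$ specifies a disc of $N$ in $B_j$, and $x_1$ a horizontal disc of $P_{i_1}$. Replacing $x_1x_0$ by the intersection point of these two discs is a bijection from words of type I to words of type II. The small triangles map each piece of type I to the corresponding piece of type II by $T^A$ times an isomorphism defined over $\K_0$. All other contributions to the differential are $O(T^\hbar)$, and Lemma \ref{lem:matrix} applies.
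\end{proof}

\section{Generating the wrapped Fukaya category}\label{sec:generation}

In this section $W$ is a total space as in Section \ref{ss:lefschetz}, and the $P_j$ are the planes of Lemma \ref{lem:planes}.

\subsection{Geometric preparations}

\begin{prop}\label{prop:position}
Let $L$ and $N$ be any Lagrangian submanifolds with $\partial_\infty L\subset Y_2$ and $\partial_\infty N\subset Y_4\cup Y_5$. There are $t>0$ and a compactly supported Hamiltonian diffeomorphism $\Psi$ such that
\[
N,\ \phi^t(P_m),\ \dots,\ \phi^t(P_1),\ \Psi^{-1}(L)
\]
are in good position.
\end{prop}

\begin{proof}
We first deal with $N$. Its end is away from the handles, so $|u|$ is bounded on $N\cap H_j$. The flow $\phi^t$ stretches $B_j$ by $e^{2t}$ in the $u$-direction. For large $t$, therefore, $N$ satisfies Definition \ref{dfn:good}(4) in the box $\phi^t(B_j)$, and $N\cap D_j$ is contained in that box.

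The part of $\bigcup P_j$ outside the interiors of the boxes is closed, cylindrical at infinity and disjoint from the skeleton, so $\phi^t$ pushes it out of every compact set. Its projection to $\partial_\infty W$ misses $\partial_\infty N$ by Lemma \ref{lem:planes}(1). Thus its image under $\phi^t$ is disjoint from $N$ for large $t$. We fix such a $t$ and write $P_j$ and $B_j$ for their images. All the conditions which do not involve $L$ now hold.

Choose $0<\eta'<\eta$ smaller than the minimum of $|v|$ on $P_i\cap B_j$ for all $1\le i<j$, and set
\[
Z=\Bigl(N\cup\bigcup_jP_j\cup\bigcup_jB_j\Bigr)\setminus\bigcup_j\{(u,v)\in B_j:|v|<\eta'\}.
\]
It suffices to find $\Psi$ with $\Psi(Z)\cap L=\emptyset$. The set $Z$ is closed, because neither $N$ nor any $P_i$ meets $\{|u|=1,\ |v|<\eta'\}\subset B_j$. It is disjoint from the cocore planes. Hence it is the union of a compact subset of $S=F\times\C$ and of cylindrical ends over compact subsets of $Y_3\cup Y_4\cup Y_5$. In particular $\zeta$ is proper on $Z$, and $\zeta(Z)$ lies in the union of a disc and the convex sector $\Gamma=\{2.9\le\vartheta\le5.1\}$.

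Let $\Gamma'=\{2.5\le\vartheta\le5.5\}$. Since $\partial_\infty L\subset Y_2$, there is $R$ such that $L$ misses $F\times(\Gamma'\cap\{|\zeta|>R\})$. A long translation in the direction $\vartheta=4$ carries $\zeta(Z)$ into $\Gamma\cap\{|\zeta|>R\}$. Multiply its linear Hamiltonian by $\chi(|\zeta|/R')$, where $\chi$ has compact support and equals one on $[0,1]$. The resulting vector field is bounded independently of $R'$. For large $R'$, the points with $|\zeta|\le R'/2$ are still translated and all others move by a bounded distance. So the time-one map $\psi$ sends $\zeta(Z)$ into $\Gamma'\cap\{|\zeta|>R\}$, and $\operatorname{id}_F\times\psi$ displaces $Z$ from $L$.

As $\zeta$ is proper on $Z$, only a compact part of $Z$ moves. We can therefore cut off the Hamiltonian in the $F$-direction without changing the motion of $Z$. It then has compact support in $S$ and extends by zero to $W$.
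\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{main-lefschetz}}

\begin{prop}\label{prop:generation}
Let $\sigma$ be any stop disjoint from $F\times\{1.9<\vartheta<5.1\}$ and let $L$ be a brane with $\partial_\infty L\subset Y_2$. Then $L$ is isomorphic in $\operatorname{Tw}\WF_\K(W,\sigma)$ to an iterated extension of $E_1\otimes P_1,\dots,E_m\otimes P_m$ for some finite dimensional complexes $E_j$.
\end{prop}

\begin{proof}
After a compactly supported perturbation $(P_m,\dots,P_1,L)$ is a tuple, and we must show that $M=\T_{P_m}\cdots\T_{P_1}L$ is zero. The Liouville flow moves the exact branes $P_j$ by isotopies fixed at infinity. Hence Proposition \ref{prop:position}, Proposition \ref{prop:cancel} and Lemma \ref{lem:invariance} give $\HF(N,M)=0$ for every brane $N$ with end in $Y_4\cup Y_5$.

The ends of $L,P_1,\dots,P_m$ lie in $Y_2\cup Y_3$. The rotations $\mathcal R^\tau$, $\tau\in[0,2]$, move them positively into $Y_4\cup Y_5$, keep them disjoint and avoid $\sigma$. We extend this motion to a cylindrical Hamiltonian isotopy and apply Lemma \ref{lem:vanishing}.
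\end{proof}

\begin{proof}[Proof of Theorem \ref{main-lefschetz}]
By Lemma \ref{lem:ends}, every object is isotopic in the complement of $\mathfrak c$ to a brane with end in $Y_2$. Apply Proposition \ref{prop:generation} with $\sigma=\mathfrak c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{thm:GP} we can regard $W$ as a total space with Weinstein fibre. Then $\mathfrak c$ is a finite union of submanifolds of dimension at most $n-1$, so a small isotopy makes the end of a given brane $L$ disjoint from it. By Lemma \ref{lem:ends} and Proposition \ref{prop:generation} with $\sigma=\emptyset$, the planes $P_j$ generate $L$. They are exact, so by Theorem \ref{thm:exact} they are generated by the cocore planes of the original Weinstein structure.
\end{proof}

Corollary \ref{cor:monotone} follows by Example \ref{ex:branes}.

\section{Generation in the presence of a stop}\label{sec:stops}

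The isotopy which brings the end of $L$ into $Y_2$ may have to cross the stop. For exact Lagrangian submanifolds the effect of a crossing is described by the wrapping exact triangle \cite[Theorem 1.10]{GPS2}, whose proof uses the action filtration. Here we prove the version we need by the method of the previous sections.

\begin{prop}\label{prop:wrapping}
Suppose that two branes are related by a cylindrical Hamiltonian isotopy during which the end meets $\sigma$ only once, transversely and at one point of its Legendrian locus. Then in $\operatorname{Tw}\WF_\K(W,\sigma)$ there is a morphism from one of them to the other whose cone is a direct sum of shifts of an exact Lagrangian plane.
\end{prop}

\subsection{The local model}
Let $L$ be the brane at the time of the crossing and $\Lambda$ its end. Identify a neighbourhood of $\Lambda$ with a neighbourhood of the zero section in $(J^1\Lambda,dz-p\,dq)$, and take coordinates $q\in\R^{n-1}$ on $\Lambda$ centred at the crossing point. By transversality $\sigma$ is locally a graph over the $p$-coordinates. It is therefore the image of the fibre $\{q=0,z=0\}$ under the flow of a contact Hamiltonian which depends only on $p$ and vanishes to second order at $p=0$. This flow fixes the zero section, also after a cut-off, so we can assume that $\sigma$ is that fibre near $\Lambda$. After a large dilation of $(p,z)$ and a translation in $z$, the chart contains any prescribed compact subset of $J^1\Lambda$, and in it
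\[
\Lambda=\{p=0,\ z=5\},\qquad\sigma=\{q=0,\ z=5\}.
\]

For a function $g$ on $\Lambda$, let $L_g$ be the brane obtained from $L$ by moving its end linearly to the one-jet of $g$. It is well defined up to isotopies fixed at infinity, and it avoids $\sigma$ if and only if $g(0)\neq5$. The two branes of the proposition are thus isotopic, in the complement of $\sigma$, to $L_0$ and $L_8$. We fix a tuple $(L_{100},L_8,L_0)$ with Floer data and let $C$ be the cone of a cocycle representing the continuation element $L_8\to L_0$. By (C),
\begin{equation}\label{eq:old}
\HF(L_{100},C)=0 .
\end{equation}

Choose a symplectisation coordinate $r>0$ such that $\theta=r(dz-p\,dq)$ over the part of the chart that we use. Then $\omega=dq\wedge d(rp)+dr\wedge dz$, and a function $G(q,r)$ has a Lagrangian graph $\{rp=\partial_qG,\ z=\partial_rG\}$. The end of $L_g$ is the graph of $rg(q)$.

Let $f(r)=f_0(\epsilon\log r)$, where $f_0\le1$, $f_0(0)=0$, $f_0'>0$ wherever $f_0<1$, and $f_0=1$ near $+\infty$. Let $P$ be the graph of the two-valued function $r(5+7|q|^2+4\xi^3)$, where $|q|^2+\xi^2=f(r)$. Explicitly,
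\begin{equation}\label{eq:P}
p=(14-12\xi)q,\qquad z=5+7|q|^2+4\xi^3+6rf'(r)\xi .
\end{equation}
This is an embedded Lagrangian plane in $\{r\ge1,\ |q|\le1\}$, cylindrical at infinity. On it $p=0$ only where $q=0$, and there
\[
z=5\pm e(r),\qquad e=4f^{3/2}+6rf'f^{1/2}.
\]
We have $e=4$ for large $r$, so $P$ avoids $\sigma$. For small $\epsilon$ we have $e<5$, and $e=3$ at a single point $r_*$, where $e'(r_*)>0$.

Let $P_R=\phi^{\log R}(P)$. For large $R$ it lies in the region where $L_0$, $L_8$ and $L_{100}$ are cylindrical. It then misses $L_0$ and $L_{100}$, and meets $L_8$ transversely in one point. We will show that $M=\T_{P_R}C$ is zero. Since $\CF(P_R,C)$ has zero differential, this proves the proposition.

\subsection{Proof of Proposition \ref{prop:wrapping}}
Let $b\colon\Lambda\to[0,1]$ equal $1-|q|^2/2$ for $|q|\le1$ and have no critical point in $\{b>0\}$ other than $q=0$. Set $h=100-98b$, so that $h=2+49|q|^2$ for $|q|\le1$. The contact isotopy $z\mapsto z+th(q)$, $t\in[0,1]$, moves the ends of $P_R$, $L_8$ and $L_0$ positively and keeps them disjoint. They avoid $\sigma$, because their heights over $q=0$ start at $0,1,8,9$ and increase by at most two. The isotopy ends at branes $P'$, $L_{8+h}$ and $L_h$. By Lemma \ref{lem:vanishing} it suffices to show that each of these has vanishing Floer cohomology with $M$.

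\emph{The brane $L_{8+h}$.} Move its end linearly to the constant $108$ and then to $100$. Its front stays above those of the ends of $P_R$, $L_8$ and $L_0$. Hence $\HF(L_{8+h},M)\cong\HF(L_{100},M)$, which vanishes by \eqref{eq:old} because $L_{100}$ misses $P_R$.

\emph{The brane $P'$.} At time $t$ the end of the moving plane is
\[
p=(14-12\xi+98t)q,\qquad z=5+7|q|^2+4\xi^3+th(q),\qquad|q|^2+\xi^2=1 .
\]
It never meets the ends of $L_0$ and $L_8$. For $t>0$ it does not meet its initial position either. Indeed, at a common point the values of $\xi$ would be opposite, and the initial value would satisfy $th(q)=8\xi^3$ and $(24\xi+98t)q=0$. This forces $\xi>0$, $q=0$ and $t=4$. It follows that $\HF(P',P_R)\cong H^*(P_R)$ is one-dimensional, as for a small push-off. By (C), composition with the continuation element is an isomorphism $\HF(P_R,C)\to\HF(P',C)$. So the evaluation map $\HF(P_R,C)\otimes\HF(P',P_R)\to\HF(P',C)$ is an isomorphism, and $\HF(P',M)=0$.

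\emph{The brane $L_h$.} We construct a convenient representative. Choose a function $\ell(r)\le100$, and set $w(r)=\int_0^r(100-\ell)$, so that:
\begin{itemize}
\item $\ell=100$ for $r\le1/4$, and $\ell\le11$ for $r\ge1/2$;
\item $\ell>8$ for $r<r_*$, $\ell(r_*)=8$, $\ell'(r_*)<0$, and $5-e<\ell<8$ for $r>r_*$;
\item $w(r)=98r$ for large $r$.
\end{itemize}
The last condition is arranged by letting $\ell=3/2$ on a suitable interval where $e=4$, and $\ell=2$ afterwards. Consider the graph of
\[
G(q,r)=100r-w(r)b(q).
\]
At its points with $p=0$ we have either $z=100$, or $q=0$ and $z=\ell(r)$. For $r\ge1$ and $|q|\le1$ it satisfies $p=(w/r)q$, where $w\ge89(r-\frac12)>26r$. By \eqref{eq:P} it can therefore meet $P$ only where $q=0$. In conclusion, the graph misses the cylinder $\{p=0,z=0\}$, and it meets $P$ and the cylinder $\{p=0,z=8\}$ only at their common point $a$, which lies over $(q,r)=(0,r_*)$.

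At $a$ the tangent spaces of the graph, of $P$ and of the cylinder are the graphs of the matrices
\[
\operatorname{diag}(wI,\ell'),\qquad\operatorname{diag}\bigl(r_*(14-12\xi)I,e'\bigr),\qquad0 .
\]
In each coordinate plane the second slope is positive, and the first is either larger than the second or negative. The three lines thus have the cyclic order of the slopes $\infty,1,0$, and the triple is standard. Fix a small Darboux ball $U$ about $a$. Perturb the graph slightly near $a$, so that it meets $P$ and the cylinder in one point each, both different from $a$. By Lemma \ref{lem:triangle} the triangles in $U$ count to $\pm1$, and their area $A$ is as small as we like.

Let $N_R$ be obtained from $L_{100}$ by replacing its part in $\{r\ge R/4\}$ with the image of the perturbed graph under $\phi^{\log R}$. It is the image of $L_{100}$ under a Hamiltonian diffeomorphism supported in $\{r\ge R/4\}$, which is independent of $R$ up to conjugation by the Liouville flow. The brane $N_R$ represents $L_h$, and by Lemma \ref{lem:invariance} we may take $R$ as large as we wish.

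Choose the Floer data of $(N_R,L_8,L_0)$ equal to those of $(L_{100},L_8,L_0)$ on $\{r\le R/4\}$. This is compatible with regularity, since the polygons contained in that region are already regular. Choose all data to be bounded on $\phi^{\log R}(U)$, uniformly after rescaling. Every corner lies either in a fixed compact set or near $\phi^{\log R}(a)$. Apply Lemma \ref{lem:monotonicity}, after rescaling, to $\{r=1/8\}$ and to a sphere in $U$ about $a$. We obtain $\hbar>0$, independent of $R$ and of the perturbation, such that every polygon of area less than $\hbar R$ is contained in $\{r\le R/4\}$ or in $\phi^{\log R}(U)$. We fix the perturbation so that $A<\hbar$.

As a vector space, $\CF(N_R,M)$ is the sum of $\CF(L_{100},C)$ and two pieces of equal rank coming from the two new intersection points. Its differential has the form
\[
d_{\mathrm{old}}\oplus T^{AR}\iota+O(T^{\hbar R-\beta}).
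\]
Here $d_{\mathrm{old}}$ is the differential of $\CF(L_{100},C)$, the map $\iota$ is an isomorphism over $\K_0$ between the two new pieces, and $\beta$ depends only on the cocycle defining $C$. By \eqref{eq:old}, the fixed matrix $d_{\mathrm{old}}$ has an invertible submatrix of half its size. Lemma \ref{lem:matrix} now shows that $\CF(N_R,M)$ is acyclic for large $R$. \qed

\subsection{Proof of Theorem \ref{main-stops}}
Regard $W$ as a total space with Weinstein fibre. For dimensional reasons a small contact isotopy makes $\sigma$ disjoint from $\mathfrak c$. By Lemma \ref{lem:ends} we can then change the identification with the total space so that $\sigma\subset Y_6$.

Let $L$ be an object. By general position and Lemma \ref{lem:ends} again, a cylindrical Hamiltonian isotopy takes it to a brane $L'$ with end in $Y_2$. After a perturbation, this isotopy crosses $\sigma$ finitely many times, each time as in Proposition \ref{prop:wrapping}. So $L$ is generated by $L'$ and finitely many exact planes. By Proposition \ref{prop:generation}, $L'$ is generated by the exact planes $P_j$. All these planes avoid $\sigma$, and by Theorem \ref{thm:exact} they are generated by the cocore planes and the linking discs. \qed

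\section{Nonzero values of $\mu^0$}\label{sec:curved}

Finally we show that the other scalar values of $\mu^0$ contribute nothing. For monotone Lagrangian submanifolds in characteristic zero this is known, because $\mu^0$ of a nonzero object is an eigenvalue of multiplication by the nilpotent class $c_1(W)$; see \cite{RS}.

\begin{prop}\label{prop:curved}
Let $W$ be Weinstein and $\lambda\in\K\setminus\{0\}$. If $N$ and $L$ are as in Definition \ref{dfn:brane}, except that $\mu^0=\lambda\operatorname{id}$ for both, then they are compact and $\HF(N,L)=0$.
\end{prop}

\begin{proof}
By monotonicity, the area of a nonconstant disc through a point far out in a cylindrical end is arbitrarily large. So $\mu^0=0$ on noncompact components, and $N$ and $L$ are compact.

Form the space \eqref{eq:bar} with $P_0=L$. The $A_\infty$ relations hold, except that $\mu^1\circ\mu^1$ is $\pm\lambda$ on $\CF(N,P_j)$ and $\mp\lambda$ on $\CF(P_j,L)$ for $j\ge1$. These terms cancel, so the bar differential still squares to zero. By Proposition \ref{prop:position} and the proof of Proposition \ref{prop:cancel}, it is acyclic after Hamiltonian isotopies. Filter it by word length. The first graded piece is $\CF(N,L)$. Every other piece is a sum of tensor products with a factor $\CF(N,P_j)$, $j\ge1$. Such a product is contracted by the operator on that factor which equals $\pm\lambda^{-1}\mu^1$ in even degree and zero in odd degree. Hence $\CF(N,L)$ is acyclic.
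\end{proof}

\end{document}
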